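\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}

\title{Coordinated Motion Planning: A Short Proof of Bounded Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demaine, Fekete, Keldenich, Meijer, and Scheffer showed that labeled robots on an $n_1\times n_2$ grid, each within distance $d$ of its target, can be reconfigured in $\Oh(d)$ parallel steps, and that such a schedule can be found in time $\Oh(dn_1n_2)$. We give a short proof of this theorem, with the same bounds and for any number of robots. The schedule rearranges the robots within the tiles of one tiling, moves them along the color classes of one edge coloring, and rearranges them within the tiles of a second tiling. Its correctness comes down to a counting identity.
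\end{abstract}

\section{Introduction}

Moving many robots at once is a basic task in computational geometry and robotics. If some robot is at distance $d$ from its target, then every schedule needs at least $d$ steps. The ratio between the duration of a schedule and $d$ is called its \emph{stretch}. Demaine et al.~\cite{DFKMS} proved that on a rectangular grid the stretch can be bounded by an absolute constant, even when no cell is empty.

Rearranging robots within tiles of side length $\Oh(d)$ is easy. The difficulty is to get them into the right tiles, since this may involve cycles of tiles that span the whole grid. The known proofs compute a flow between tiles and then build disjoint paths inside every tile to carry it. We show that no such paths need to be built.

\subsection{Our Results}

\begin{itemize}
\item We give a self-contained proof of the constant-stretch theorem \cite[Theorem~3]{DFKMS}, including its running time; see Theorem~\ref{thm:main}. The only outside tools are bipartite edge coloring and odd--even transposition sort.
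\item The proof treats empty cells directly. Filling them with virtual robots would not suffice, because it can increase $d$. For example, let one corner be the only empty cell, and let the other robots in its row advance one cell toward it. Then $d=1$, but the virtual robot has to cross the entire row.
\end{itemize}

\subsection{Related Work}

The proof of Demaine et al.~\cite{DFKMS} removes crossing and bidirectional edges from the flow between tiles, and peels the resulting planar circulation into nested cycles that are grouped into thin subflows. It then reroutes diagonal edges, connects entering and leaving robots by disjoint tunnels, and stacks the leaving robots along the tile boundaries. Their paper also proves hardness, a running time bound in terms of the number of robots, and results for continuous motion; we do not revisit these.

The closest work to ours is by Yu~\cite{Yu}, who independently obtained constant stretch and did so in every fixed dimension. He decomposes the circulation between tiles by bipartite matchings, and then constructs vertex-disjoint paths through the tiles to realize the parts. Later work considers triangular grids~\cite{CHY}, polyominoes~\cite{FKKNRS}, and worst-case makespan on other graph classes~\cite{MY}.

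We take the use of tiles and circulations from~\cite{DFKMS,Yu}, and the decomposition of a circulation by matchings from~\cite{Yu}. One-bend routes and staggered tilings are standard devices, and Lemmas~\ref{lem:split} and~\ref{lem:tile} are known. Our contribution is to apply the decomposition to a circulation on the \emph{cells}, so that each matching is already a step of the schedule, and to choose this circulation so that the labels can be handled by counting (Lemma~\ref{lem:count}). This replaces the preprocessing of the tile flow, the disjoint paths, and the placement of robots at tile boundaries.

\section{Preliminaries}

Let $P=\{1,\dots,n_1\}\times\{1,\dots,n_2\}$ be a grid of $n=n_1n_2$ cells, where $n_1\ge3$ and $n_2\ge2$. Up to rotation, this excludes only paths and the $2\times2$ grid, on which some instances have no solution. A \emph{configuration} places labeled robots on distinct cells. In one \emph{step}, every robot waits or moves to a side-adjacent cell. The resulting positions must be distinct, and no two robots may exchange cells. A robot may enter a cell that is vacated in the same step. A \emph{schedule} is a sequence of steps, and its length is the \emph{makespan}.

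Robot $r$ has a start cell $s_r$ and a target cell $t_r$. We write $S$ for the set of start cells and $d=\max_r\|s_r-t_r\|_1$, and we assume $d\ge1$. A \emph{grid arc} is an ordered pair of adjacent cells. The bracket $[X]$ is $1$ if the statement $X$ holds and $0$ otherwise.

We use two classical facts.
\begin{itemize}
\item A $k$-regular bipartite multigraph with $m$ edges is a disjoint union of $k$ perfect matchings (K\H{o}nig's theorem), and these can be found in time $\Oh(km)$~\cite{Schrijver}.
\item Odd--even transposition sort arranges $\ell$ items on a path in any prescribed order in $\ell$ rounds, each consisting of disjoint swaps of neighbors~\cite[Section~5.3.4]{Knuth}.
\end{itemize}

\section{Labeled Grid Permutation}

\begin{theorem}\label{thm:main}
For any start and target configurations in $P$, with any number of robots, a schedule of makespan $\Oh(d)$ between them can be computed in time $\Oh(dn_1n_2)$.
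\end{theorem}

We need two standard subroutines. Their short proofs are included in Section~\ref{sec:details}.

\begin{lemma}\label{lem:split}
Let $K$ be a power of two, and let $H$ be a directed multigraph on $n$ vertices with all in- and out-degrees equal to $K$. Then the arcs of $H$ can be partitioned into $K$ permutations of the vertices. If $H$ is given as $\Oh(n)$ arcs with multiplicities, this takes time $\Oh(Kn)$.
\end{lemma}

\begin{lemma}\label{lem:tile}
In an $a\times b$ rectangle with $a\ge3$ and $b\ge2$, any two configurations of the same robots are connected by a schedule of makespan $\Oh(a+b)$, computable in time $\Oh((a+b)ab)$.
\end{lemma}

\subsection{Outline of the Algorithm}

We use two staggered tilings, red and blue. By Lemma~\ref{lem:tile}, we can rearrange the robots freely within red tiles at the beginning and within blue tiles at the end. In between, it therefore suffices to move \emph{enough} anonymous tokens from each red tile to each blue tile. Each robot can then take the place of a suitable token.

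\begin{itemize}
\item \textbf{Step 1:} Define the tilings, and a contraction that keeps cells away from the tile boundaries.
\item \textbf{Step 2:} Join the contracted start and target of each robot by a route, obtaining a circulation of degree $K=\Oh(d)$.
\item \textbf{Step 3:} Split the circulation into $K$ permutations and apply them to tokens.
\item \textbf{Step 4:} Assign the robots to tokens.
\end{itemize}

\subsection{Details of the Algorithm}

\subsubsection{Step 1: Two Tilings and a Contraction}

Let $K$ be the least power of two with $K\ge16d+4$. For $i=1,2$, cut $\{1,\dots,n_i\}$ into intervals whose lengths are at least $4K$ and less than $8K$. On an interval with first element $a$, define
\[
\lambda_i(a+j)=a+K+\lfloor j/2\rfloor \qquad (j=0,1,\dots).
\]
This omits the first $K$ and the last $K$ elements of the interval, because an interval of length $w\ge4K$ satisfies $K+\lfloor (w-1)/2\rfloor\le w-1-K$. If $n_i<4K$, make no cut and let $\lambda_i$ be the identity.

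The cuts give vertical and horizontal \emph{lines}, which run between the cells and divide $P$ into \emph{blocks}. Color the vertical lines alternately red and blue, and do the same for the horizontal lines. The red lines alone divide $P$ into \emph{red tiles}, and the blue lines alone divide it into \emph{blue tiles}. A red tile and a blue tile intersect in a block or not at all. Every tile has width at least $3$, height at least $2$, and sides shorter than $16K$.

The \emph{contraction} $\lambda(x,y)=(\lambda_1(x),\lambda_2(y))$ has the following properties.
\begin{enumerate}
\item[(a)] Each $\lambda_i$ is nondecreasing and at most two-to-one, and $\lambda$ maps every block into itself.
\item[(b)] A walk of at most $K$ grid arcs that visits a column in the image of $\lambda_1$ crosses no vertical line. The same holds for rows, $\lambda_2$, and horizontal lines.
\end{enumerate}

\subsubsection{Step 2: A Circulation on the Cells}

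Call a walk along grid arcs \emph{orderly} if it never crosses a blue line after crossing a red line.

The \emph{route} of robot $r$ goes from $\lambda(s_r)$ to $\lambda(t_r)$ and consists of a vertical and a horizontal segment, either of which may be empty. If a horizontal blue line separates $s_r$ from $t_r$, the vertical segment comes first. Otherwise the horizontal segment comes first. Since $d<4K$ and $\lambda$ preserves blocks, each segment crosses at most one line. So in the first case the first segment crosses no red line, and in the second case the second segment crosses no blue line. Hence every route is orderly.

\begin{lemma}\label{lem:congestion}
Every grid arc lies on at most $4d$ routes.
\end{lemma}

\begin{proof}
Consider the arc from $(p,q)$ to $(p,q+1)$; the other three directions are symmetric. Suppose it is used by a robot with start $(x,y)$ and target $(x',y')$. Then $p\in\{\lambda_1(x),\lambda_1(x')\}$ and $\lambda_2(y)\le q<\lambda_2(y')$. Let $z$ be the largest coordinate with $\lambda_2(z)\le q$. By monotonicity, $y\le z<y'\le y+d$, which leaves at most $d$ values for each of $y$ and $y'$. By (a), there are thus at most $2d$ possible starts with $\lambda_1(x)=p$, and at most $2d$ possible targets with $\lambda_1(x')=p$.
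\end{proof}

Pair the cells that are empty in the start configuration arbitrarily with those that are empty in the target configuration. For each pair $(u,v)$, introduce a special arc from $\lambda(u)$ to $\lambda(v)$, called a \emph{jump}. Jumps may be long, and no robot will use them. On a fully occupied grid there are none.

Form a directed multigraph on $P$ from the arcs of all routes and all jumps. Every cell occurs once as the start of a robot or pair, and once as a target. Hence every vertex has equal in- and out-degree. By Lemma~\ref{lem:congestion} and (a), this degree is at most $4\cdot4d+4\le K$. Delete pairs of opposite grid arcs until none remain, and then add loops until all in- and out-degrees equal $K$. Call the result $H$.

\subsubsection{Step 3: Moving Tokens}

Use Lemma~\ref{lem:split} to partition $H$ into $K$ permutations. Put a \emph{token} on every cell and apply the permutations one after another, in any order. Every arc of $H$, counted with multiplicity, is traversed by exactly one token. A token is \emph{usable} if it never traverses a jump. Ignoring loops, a usable token follows a walk of at most $K$ grid arcs.

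\begin{lemma}\label{lem:tokens}
The walk of a usable token is orderly. The grid arcs traversed by any other token cross no line.
\end{lemma}

\begin{proof}
Suppose a usable token crosses a vertical line; the horizontal case is symmetric. The crossing arc belongs to a route, so it lies in a row in the image of $\lambda_2$. By (b), the token crosses no horizontal line. All other vertical lines are at least $4K$ cells away. So the token crosses only this one line, possibly several times, and its walk is orderly.

For any other token, cut its trajectory at the jumps. Each piece has at most $K$ grid arcs and has an endpoint in $\lambda(P)$. By (b), it crosses no line.
\end{proof}

For a red tile $A$ and a blue tile $B$, say that a robot or token has \emph{type} $(A,B)$ if it starts in $A$ and has its target or final position in $B$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:count}
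For every type, there are at least as many usable tokens as robots.
\end{lemma}

\begin{proof}
Fix a type $(A,B)$ and let $Q=A\cap B$. Give a grid arc with both ends in $A$ the weight $+1$ if it enters $B$ and $-1$ if it leaves $B$. All other arcs have weight $0$. Write $\Phi$ for total weight. Every orderly walk $W$ from $u$ to $v$ satisfies
\begin{equation}\label{eq:walk}
[u\in A\text{ and }v\in B]=[u\in Q]+\Phi(W).
\end{equation}
Indeed, an arc of $W$ that enters or leaves $B$ crosses a blue line. It therefore precedes all red crossings and lies in the red tile containing $u$. If $u\notin A$, all three terms vanish. If $u\in A$, then $\Phi(W)$ counts all entries into $B$ minus all exits, which is $[v\in B]-[u\in B]$.

Sum~\eqref{eq:walk} over all routes. The contraction preserves tiles, and deleting opposite arcs preserves total weight, so
\[
\#\{\text{robots of type }(A,B)\}=|S\cap Q|+\Phi(H).
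\]
Now sum~\eqref{eq:walk} over the usable tokens, and let $U$ be the set of their start cells. By Lemma~\ref{lem:tokens}, their walks are orderly and together contain all arcs of $H$ of nonzero weight. Thus
\[
\#\{\text{usable tokens of type }(A,B)\}=|U\cap Q|+\Phi(H).
\]
It remains to compare $|U\cap Q|$ with $|S\cap Q|$. By Lemma~\ref{lem:tokens}, an unusable token that starts in $Q$ takes its first jump from a cell of $Q$. By (a), exactly $|Q\setminus S|$ jumps start in $Q$, and each carries one token. Hence $|Q\setminus U|\le|Q\setminus S|$, that is, $|U\cap Q|\ge|S\cap Q|$.
\end{proof}

\subsubsection{Step 4: Moving the Robots}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:count}, we can assign to every robot its own usable token of the same type. The schedule has three phases.
\begin{enumerate}
\item Every robot moves to the start cell of its token. This cell lies in the robot's red tile, so we apply Lemma~\ref{lem:tile} to all red tiles in parallel.
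\item Every robot follows its token for $K$ steps. These steps are legal: tokens always occupy distinct cells, usable tokens move only along loops and grid arcs, and $H$ has no opposite grid arcs.
\item Every robot is now in the blue tile of its target, so we finish by applying Lemma~\ref{lem:tile} to all blue tiles in parallel.
\end{enumerate}
Each phase has makespan $\Oh(K)=\Oh(d)$.

As for the running time, each route stays within four blocks and so has length $\Oh(d)$. Thus $H$ can be built in time $\Oh(dn)$. It has at most $6n$ distinct arcs, namely $4n$ grid arcs, $n$ loops, and $n$ jumps. Splitting $H$ and tracing the tokens therefore takes time $\Oh(dn)$. Robots and tokens are matched by radix sorting their types in time $\Oh(n)$. Finally, Lemma~\ref{lem:tile} spends time $\Oh(d)$ per cell in each of the two tilings.
\end{proof}

\section{Details for the Subroutines}\label{sec:details}

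\subsection{Splitting a Regular Multigraph}

This is the Euler partition method of Gabow~\cite{Gabow}, with multiplicities handled as in~\cite{Alon}.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
View $H$ as a $K$-regular bipartite multigraph between tails and heads. If $K=1$, it is a permutation. Otherwise we split it into two halves. From an edge of multiplicity $\mu$, give $\lfloor\mu/2\rfloor$ copies to each half. The leftover edges have even degree at every vertex, so they decompose into closed trails. These have even length because the graph is bipartite. Assign the edges of each trail alternately to the two halves. Both halves are now $K/2$-regular, and we recurse. There are $K-1$ splits in total, and each takes time $\Oh(n)$.
\end{proof}

\subsection{Rearranging a Tile}

We combine column--row--column routing~\cite{BA,ACG} with the simulation of swaps used in~\cite{DFKMS,Yu}.

\begin{proof}[Proof of Lemma~\ref{lem:tile}]
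The bound does not depend on distances, so we may fill the empty cells with virtual robots that have arbitrary unused targets.

Suppose first that rounds of disjoint swaps of neighbors are allowed. For each robot, join its start column to its target column. This gives a $b$-regular bipartite multigraph with $ab$ edges, which we split into $b$ perfect matchings. Permute each column so that the robots of the $j$th matching lie in row $j$. The robots in any row now have distinct target columns. Permute each row to bring them into these columns, and then permute each column once more to reach the targets. With odd--even transposition sort this takes $a+2b$ rounds, and the computation takes time $\Oh((a+b)ab)$.

It remains to simulate a round by $\Oh(1)$ steps. In a $3\times2$ window, the three steps
\[
\begin{matrix}1&2&3\\4&5&6\end{matrix}
\quad\to\quad
\begin{matrix}4&1&2\\5&6&3\end{matrix}
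\quad\to\quad
\begin{matrix}1&6&2\\4&5&3\end{matrix}
\quad\to\quad
\begin{matrix}1&2&3\\4&6&5\end{matrix}
\]
exchange two consecutive robots on the boundary cycle. This exchange and the rotation of that cycle generate all permutations of the six cells, so each of them takes $\Oh(1)$ steps. Assign every swap of the round to a window that contains it. Sort the windows into six classes by their lower left corner modulo $(3,2)$. Windows of one class are disjoint, so we can process the classes one after another, in $\Oh(1)$ steps and time $\Oh(ab)$ each.
\end{proof}

\section{Conclusion}

Constant stretch on a rectangular grid follows from two rounds of rearrangement within tiles and one edge coloring between them. We have not tried to optimize the constants. It is natural to ask whether the same three phases give a short proof of Yu's result in higher dimensions. The obstacle is Lemma~\ref{lem:congestion}, whose proof uses that every segment of a route is incident to one of the route's endpoints.

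\end{document}
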